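# Theta maps and quiver moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** A moduli space $X$ of semistable representations of an acyclic quiver carries a theta map, given by the determinantal semi-invariants of level one. We study whether these functions determine a general point of $X$ up to finitely many possibilities. The problem reduces to the case of a stable pair of dimension vectors. For such a pair we prove that the theta map is generically finite unless the dual moduli space is a surface. For arbitrary dimension vectors and weights, we prove that each component of the general fibre is birational to a subvariety of a product of Jacobians. The main step is to show that the theta divisor of a general stable representation has rational singularities. These results extend to all acyclic quivers the theorem of Reichstein and Vistoli on determinantal hypersurfaces.

## 1. Introduction

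### 1.1. Theta functions on quiver moduli

Let $Q$ be a finite acyclic quiver, with Euler form $\langle-,-\rangle$, and let $V_\alpha$ be the space of complex representations of dimension vector $\alpha$. For $A\in V_\alpha$ and $B\in V_\beta$, the linear map
$$d_{A,B}\colon \bigoplus_{i\in Q_0}\operatorname{Hom}_{\mathbb C}(A_i,B_i)\longrightarrow\bigoplus_{a\colon i\to j}\operatorname{Hom}_{\mathbb C}(A_i,B_j),\qquad \varphi\mapsto (B_a\varphi_i-\varphi_jA_a)_a$$
has kernel $\operatorname{Hom}(A,B)$ and cokernel $\operatorname{Ext}^1(A,B)$. If $\langle\alpha,\beta\rangle=0$ it is a square matrix, and Schofield's semi-invariant is
$$c(A,B)=\det d_{A,B}.$$
We call $(\alpha,\beta)$ an *orthogonal pair* if $\langle\alpha,\beta\rangle=0$ and this polynomial is nonzero.

Such a pair has two projective moduli spaces. The space $X=X(\alpha,\beta)$ parametrises representations of dimension $\alpha$ that are semistable for $\langle-,\beta\rangle$. The *dual* space $Y=Y(\alpha,\beta)$ parametrises representations of dimension $\beta$ that are semistable for $\langle\alpha,-\rangle$. The *theta map* is
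$$\vartheta\colon X\dashrightarrow\mathbb P(\mathbb C[V_\beta]),\qquad A\mapsto[c(A,-)].$$
By [DW00], every rational map defined by a nonzero weight space of semi-invariants of $Q$ is of this form.

Replacing $\beta$ by a sufficiently divisible multiple turns $\vartheta$ into an embedding. Our subject is the map for $\beta$ itself:

> *When is $\vartheta$ generically finite, and what are its fibres when it is not?*

This is the quiver form of a well-known problem about the theta map for vector bundles on a curve [Be06, BV12].

**1.1.1.** We keep the following examples in mind.

1. Let $Q$ be the Kronecker quiver with $m\geq 3$ arrows $1\to2$, and let $\alpha=(n,n)$ and $\beta=(m-1,1)$. Then $Y=\mathbb P^{m-1}$, and $\vartheta$ sends a tuple of matrices to the hypersurface $\det(\sum x_aA_a)=0$. For $m=3$ the general fibre is an open subset of the Jacobian of a plane curve [Be00]. For $m\geq4$ the general fibre is finite [RV17].
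2. For the same quiver and arbitrary $\alpha$, the space $X$ parametrises tuples of rectangular matrices.
3. For star-shaped quivers, the spaces $X$ include the GIT quotients of products of flag varieties by $\mathrm{SL}_n$. The theta map is then given by the invariants in a tensor product of irreducible representations.

### 1.2. Results on fibres

We call $(\alpha,\beta)$ a *stable pair* if it is orthogonal and the general points of both $V_\alpha$ and $V_\beta$ are stable. In this case
$$\dim X=1-\langle\alpha,\alpha\rangle,\qquad \dim Y=1-\langle\beta,\beta\rangle.$$

**Theorem A** (Theorem 5.1, Proposition 5.2). *Let $(\alpha,\beta)$ be a stable pair.*

1. *If $\dim Y\neq2$, then $\vartheta$ is generically finite.*
2. *If $\dim Y=2$, then for general $A$ the equation $c(A,-)=0$ defines a smooth connected curve $D_A\subset Y$. Each component of the fibre of $\vartheta$ over $\vartheta(A)$ is birational to a subvariety of $\operatorname{Jac}(D_A)$.*
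3. *In case (2), suppose that all semistable points of $V_\beta$ are stable and that the unstable locus has codimension at least two. Then $\vartheta$ dominates the linear system $|D_A|$, and these components are birational to $\operatorname{Jac}(D_A)$.*

The dichotomy in the first example is therefore a general phenomenon. In §5.3 we break an arbitrary orthogonal pair into stable pairs, which we call its *stable factors*.

**Theorem B** (Theorem 5.3). *For any orthogonal pair, each component of the general fibre of $\vartheta$ is birational to a subvariety of a product of Jacobians. If no stable factor $(\alpha',\beta')$ satisfies $\langle\beta',\beta'\rangle=-1$, then $\vartheta$ is generically finite.*

We do not compute the degree of $\vartheta$. Nor do we identify the subvarieties in Theorem A(2) when the hypotheses of (3) fail.

### 1.3. Singularities of theta divisors

Write $V_\beta^{ss}\subset V_\beta$ for the semistable locus, and $\Theta_A\subset V_\beta^{ss}$ for the zero scheme of $c(A,-)$.

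**Theorem C** (Theorem 3.6). *Let $(\alpha,\beta)$ be an orthogonal pair for which the general point of $V_\alpha$ is stable. For general $A$, the scheme $\Theta_A$ is reduced and normal, and has rational singularities.*

The theorem does not follow from the usual transversality results for degeneracy loci, since $d_{A,B}$ is far from being a general matrix. We use instead that the variety of homomorphisms between representations is locally modelled on a variety of the same kind for smaller dimension vectors. Stability allows us to run an induction on these local models.

To pass from Theorem C to Theorem A, we show that a stable $A$ is determined by an equivariant rank one sheaf on $\Theta_A$. A component of a general fibre of $\vartheta$ then injects into a Picard variety, whose dimension is computed by Theorem C.

### 1.4. Earlier work

The description of determinantal representations by cokernel sheaves is classical; see [Be00]. The closest antecedent of Theorem A(1) is the theorem of Reichstein and Vistoli [RV17], which is the case $m\geq4$ of the first example. The idea of deducing finiteness from the discreteness of a Picard group comes from that setting.

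For general quivers, the theta map is understood when there are very few theta functions. If there is one, then $X$ is a point, by the generalised Fulton conjecture [DW11]. If there are two, the stretching function is determined by Sherman [Sh17]. At large multiples of the weight there are effective results on global generation [BDFHMT] and, for tuples of matrices, on separation of orbit closures [DM20]. For determinants of linear pencils, Helton, Klep and Volčič prove irreducibility at sufficiently high level [HKV18]. Theorem C concerns every level, but only general $A$.

The proof uses Schofield's stratification of homomorphisms by rank [Sc92], Kempf's method for proving rationality of singularities [Ke73], and Teleman's weight argument [Te00]. The last of these was applied to tautological bundles on quiver moduli in [BBFPR].

### 1.5. Structure of the paper

Section 2 states the results on quivers that we use. In §3 we prove Theorem C, and in §4 we recover a representation from its cokernel sheaf. These two sections are independent of each other, and are combined in §5 to prove Theorems A and B. In §6 we return to the examples.

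### 1.6. Notations and conventions

- We work over $\mathbb C$. Quivers are finite and acyclic.
- We set $G_\alpha=\prod_i\mathrm{GL}_{\alpha_i}$, and write $\langle A,B\rangle$ for the Euler form of the dimension vectors of $A$ and $B$.
- Having rational singularities includes being reduced and normal. It does not include being connected.
- We repeatedly use that $\operatorname{Ext}^1(A,B)\to\operatorname{Ext}^1(K,C)$ is surjective for every subrepresentation $K\subset A$ and every quotient $C$ of $B$.

## 2. Quivers and semi-invariants

### 2.1. General representations

Let $\operatorname{ext}(\alpha,\sigma)$ be the minimum of $\dim\operatorname{Ext}^1$ on $V_\alpha\times V_\sigma$. We write $\kappa\hookrightarrow\alpha$ if the general representation of dimension $\alpha$, or equivalently every such representation, has a subrepresentation of dimension $\kappa$.

**Theorem 2.1** [Sc92]. *We have $\kappa\hookrightarrow\alpha$ if and only if $\operatorname{ext}(\kappa,\alpha-\kappa)=0$. Moreover*
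$$\operatorname{ext}(\alpha,\sigma)=\max_{\kappa\hookrightarrow\alpha}\,(-\langle\kappa,\sigma\rangle).$$

In particular, $\kappa\hookrightarrow\alpha$ implies $t\kappa\hookrightarrow t\alpha$ for $t\geq1$.

**Theorem 2.2** [Sc91]. *Let $E$ be an indecomposable representation with $\operatorname{Ext}^1(E,E)=0$. The representations $B$ with $\operatorname{Hom}(E,B)=\operatorname{Ext}^1(E,B)=0$ form an exact abelian subcategory $E^\perp$, closed under extensions. It is equivalent to the category of representations of an acyclic quiver with one vertex fewer than $Q$.*

### 2.2. Semi-invariants

For an orthogonal pair, set
$$R(\alpha,\beta)_t=\operatorname{span}\{c(-,B):B\in V_{t\beta}\},\qquad R^\vee(\alpha,\beta)_t=\operatorname{span}\{c(A,-):A\in V_{t\alpha}\}.$$
The two spaces for $t=1$ have the same dimension, denoted $\alpha\circ\beta$. Up to a nonzero scalar, $c$ is multiplicative on short exact sequences in each variable. Since $Q$ is acyclic, $\mathbb C[V_\beta]^{G_\beta}=\mathbb C$.

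**Theorem 2.3** [DW00]. *The ring of semi-invariants on $V_\beta$ is spanned by the functions $c(E,-)$ with $\langle E,\beta\rangle=0$, and $R^\vee(\alpha,\beta)_t$ is the whole space of semi-invariants of weight $t\langle\alpha,-\rangle$. The corresponding statements hold on $V_\alpha$.*

Thus $X=\operatorname{Proj}R(\alpha,\beta)$ and $Y=\operatorname{Proj}R^\vee(\alpha,\beta)$.

By King's criterion [Ki94], some homogeneous element of positive degree in $R(\alpha,\beta)$ is nonzero at $A$ if and only if $\langle K,\beta\rangle\geq0$ for all $K\subset A$. We then call $A$ *$\beta$-semistable*. It is *$\beta$-stable* if it is nonzero and the inequality is strict for $K\neq0,A$. Dually, $B$ is *$\alpha$-semistable* if $\langle\alpha,C\rangle\geq0$ for all quotients $C$ of $B$, and *$\alpha$-stability* is defined in the same way. A dimension vector is called stable if its general representation is.

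**Theorem 2.4** (generalised Fulton conjecture, [DW11, §2 and appendix]). *If $\alpha\circ\beta=1$, then $(s\alpha)\circ(t\beta)=1$ for all $s,t\geq1$.*

**Theorem 2.5** [DW11, §3]. *Let $(\alpha,\beta)$ be orthogonal. There is a decomposition $\alpha=\sum m_i\alpha_i$, with the $\alpha_i$ distinct and $\beta$-stable, such that a general $A$ has exactly $m_i$ stable Jordan–Hölder factors of dimension $\alpha_i$. It has the following properties.*

1. *If $\langle\alpha_i,\alpha_i\rangle<0$, then $m_i=1$.*
2. *The decomposition of $t\alpha$ is obtained by replacing $\alpha_i$ by $t\alpha_i$ when $\langle\alpha_i,\alpha_i\rangle<0$, and $m_i$ by $tm_i$ otherwise.*
3. *$R(\alpha,\beta)_t\cong\bigotimes_i\operatorname{Sym}^{m_i}R(\alpha_i,\beta)_t$ as vector spaces.*

*The same holds with the roles of $\alpha$ and $\beta$ exchanged.*

**Lemma 2.6.** *Let $B$ be $\alpha$-semistable, and let $\sigma$ be the dimension vector of a quotient $C$ of $B$. Then $\langle\kappa,\sigma\rangle\geq0$ for all $\kappa\hookrightarrow\alpha$, and $\operatorname{ext}(\alpha,\sigma)=0$.*

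*Proof.* For some $t\geq 1$ there is $A'\in V_{t\alpha}$ with $c(A',B)\neq0$. It has a subrepresentation $K'$ of dimension $t\kappa$, and $\operatorname{Ext}^1(K',C)=0$. Hence $\langle\kappa,\sigma\rangle\geq0$. The last claim follows from Theorem 2.1. ∎

## 3. Local structure of theta divisors

### 3.1. Varieties of homomorphisms

For arbitrary $\alpha$ and $\beta$, let $H(\alpha,\beta)$ be the scheme of triples $(A,B,\varphi)$ defined by $d_{A,B}\varphi=0$. Every component has dimension at least the *expected dimension*
$$e(\alpha,\beta)=\dim V_\alpha+\dim V_\beta+\langle\alpha,\beta\rangle.$$
Let $H_\gamma(\alpha,\beta)$ be the locus where $\varphi$ has rank vector $\gamma$.

**Lemma 3.1.** *Let $(A,B,\varphi)\in H_\gamma(\alpha,\beta)$. Let $K=\ker\varphi$ and $C=\operatorname{coker}\varphi$, of dimensions $\kappa=\alpha-\gamma$ and $\sigma=\beta-\gamma$.*

1. *An open neighbourhood of $(A,B,\varphi)$ in $H(\alpha,\beta)$ is the product of $H(\kappa,\sigma)$ and a smooth variety of dimension $e(\alpha,\beta)-e(\kappa,\sigma)$. The given point projects to $(K,C,0)$.*
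2. *The stratum $H_\gamma(\alpha,\beta)$ is irreducible of dimension $e(\alpha,\beta)-\langle\kappa,\sigma\rangle$. If $\gamma\hookrightarrow\beta$, it surjects onto $V_\beta$.*

*Proof.* Choose vector space splittings $A_i=I_i\oplus K_i$ and $B_i=I_i\oplus C_i$ in which $\varphi_i=\operatorname{diag}(1,0)$. A linear map with invertible upper left block factors uniquely as
$$\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}1&0\\0&f\end{pmatrix}\begin{pmatrix}g&v\\0&1\end{pmatrix},$$
with $g$ invertible. By equivariance, the corresponding open subset of $H(\alpha,\beta)$ is the product of the space of triples $(g,u,v)$ and the slice where $\varphi=\operatorname{diag}(1,f)$. On this slice the equation for an arrow $a\colon i\to j$ reads, in blocks,
$$B_a^{11}=A_a^{11},\qquad A_a^{12}=B_a^{12}f_i,\qquad B_a^{21}=f_jA_a^{21},\qquad B_a^{22}f_i=f_jA_a^{22}.$$
The first three equations eliminate their left-hand sides, and the last defines $H(\kappa,\sigma)$. We have removed equally many variables and equations, which proves (1).

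In this chart the stratum is given by $f=0$, which gives its dimension. It is irreducible because it is swept out by $G_\alpha\times G_\beta$ from the linear space $\{f=0\}$ in the slice. Finally, any subrepresentation $I\subset B$ of dimension $\gamma$ is the image of a map $I\oplus K\to B$. ∎

### 3.2. Rational singularities

The next lemma is a form of Kempf's argument.

**Lemma 3.2.** *Let $T$ be a smooth irreducible variety and let $d\colon\mathcal O_T^{n_0}\to\mathcal O_T^{n_1}$, with $n_0\geq\max(n_1,1)$. Let $H\subset T\times\mathbb A^{n_0}$ and $W\subset T\times\mathbb P^{n_0-1}$ be defined by $d\varphi=0$. Suppose that $W$ has pure codimension $n_1$ and rational singularities.*

1. *If $n_0>n_1$, then $H$ has pure codimension $n_1$ and rational singularities.*
2. *If $n_0=n_1$, then the scheme $\Theta=\{\det d=0\}$ is a divisor with rational singularities.*

*Proof.* Let $\pi\colon W\to T$ be the projection. The Koszul complex resolves $\mathcal O_W(m)$ by sums of copies of $\mathcal O(m-i)$, placed in degree $-i$ for $0\leq i\leq n_1$.

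(1) For $m\geq0$ none of these terms has higher direct images, because $m-i>-n_0$. So $R\pi_*\mathcal O_W(m)$ is represented by a complex in nonpositive degrees, whose zeroth cohomology is the degree $m$ part of $\mathcal O_H$. Since a derived direct image has no negative cohomology, it equals that sheaf. Summing over $m$, the proper map
$$\nu\colon\operatorname{Tot}\mathcal O_W(-1)\to H$$
satisfies $R\nu_*\mathcal O=\mathcal O_H$.

The map $\nu$ is an isomorphism away from the zero section $T\subset H$. The zero section contains no component of $H$, since all components have dimension at least $\dim T+n_0-n_1$. So $H$ has the stated dimension and $\nu$ is birational. The source of $\nu$ has rational singularities, and therefore so does $H$.

(2) Since $W$ has codimension $n_0$, the map $\pi$ is not surjective, and $\Theta$ is a divisor. For $m=0$ only the terms $i=0$ and $i=n_0$ contribute to the direct image. Thus $R\pi_*\mathcal O_W$ is the cone of a map from a line bundle to $\mathcal O_T$. It is therefore a quotient of $\mathcal O_T$, and as $W$ is reduced it equals $\mathcal O_{\Theta_{\mathrm{red}}}$.

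The fibres of $\pi$ are projective spaces. For dimension reasons, $d$ has corank one at the general point of each component of $\Theta$. Near such a point $W\to\Theta$ is an isomorphism of schemes. So the hypersurface $\Theta$ is generically reduced, and hence reduced.

As $W$ is normal and the fibres are connected, $\pi$ matches the connected components of $W$ and $\Theta$, and is birational on each. The equality $R\pi_*\mathcal O_W=\mathcal O_\Theta$ now gives the result. ∎

**3.2.1.** Call a pair of representations $(A,B)$ *admissible* if the following holds. For every subrepresentation $K\subset A$ and quotient $C$ of $B$ with
$$\underline{\dim}\,A-\underline{\dim}\,K=\underline{\dim}\,B-\underline{\dim}\,C,$$
including $(K,C)=(A,B)$, we have $\langle K,C\rangle>0$ or $\operatorname{Ext}^1(K,C)=0$.

**Proposition 3.3.** *If $(A,B)$ is admissible, then $H(\alpha,\beta)$ has the expected dimension and rational singularities at every point over $(A,B)$.*

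*Proof.* We use induction on $\dim A$. If $\operatorname{Ext}^1(A,B)=0$, then $H(\alpha,\beta)$ is a vector bundle of rank $\langle\alpha,\beta\rangle$ over a neighbourhood of $(A,B)$. This covers the case $A=0$.

Otherwise $\langle\alpha,\beta\rangle>0$. For every nonzero $\varphi\colon A\to B$, the pair $(\ker\varphi,\operatorname{coker}\varphi)$ is admissible. By induction and Lemma 3.1(1), the claim holds at $(A,B,\varphi)$. Both properties are open, and the projectivisation $W$ is proper over $V_\alpha\times V_\beta$. So the hypotheses of Lemma 3.2(1) hold over a neighbourhood of $(A,B)$. ∎

### 3.3. The role of stability

The pairs $(K,C)$ with $\langle K,C\rangle=0$ are the obstacle to applying Proposition 3.3. We control them by passing temporarily to a high level.

**Lemma 3.4.** *Let $(\alpha,\beta)$ be orthogonal, with $\alpha$ being $\beta$-stable. Suppose that $\kappa\hookrightarrow\alpha$ with $\kappa\neq\alpha$, that $\beta-\sigma\hookrightarrow\beta$, and that $\langle\kappa,\sigma\rangle=0$. Then $\kappa\circ\sigma=1$.*

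*Proof.* Since $\operatorname{ext}(\alpha,\beta)=0$, we have $\operatorname{ext}(\kappa,\beta)=\operatorname{ext}(\kappa,\sigma)=0$. Thus $\kappa\circ\sigma\geq1$. Suppose that $\kappa\circ\sigma\geq2$.

Let $U\subset V_\kappa$ be the open set of those $K$ for which $\langle K',\beta\rangle>0$ for every nonzero $K'\subset K$. It is nonempty, since it contains the subrepresentations of dimension $\kappa$ of a stable $A$. For $t\geq1$ set
$$N_t=\{(K,B)\in U\times V_{t\beta}:\operatorname{Ext}^1(K,B)\neq0\}.$$
This is a proper closed subset. We estimate its codimension in two ways.

*For large $t$, the codimension is at least two.* Let $K\in U$, and let $\varphi\colon K\to B$ have kernel of dimension $\kappa'\neq0$ and cokernel of dimension $\sigma'$. Then
$$\langle\kappa',\sigma'\rangle=t\langle\kappa',\beta\rangle-\langle\kappa',\kappa-\kappa'\rangle.$$
Fix $t$ so large that this is positive for all of the finitely many possible $\kappa'$. By Lemma 3.1(2), the part of $H(\kappa,t\beta)$ over $U$ then has at most one irreducible closed subset of dimension at least $e(\kappa,t\beta)$, namely the closure of the stratum of injective maps. The closure of the vector bundle over the complement of $N_t$ is one such subset. A divisor contained in $N_t$ would produce a second, because the fibres over $N_t$ have dimension greater than $\langle\kappa,t\beta\rangle$.

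*For every $t$, the codimension is at most one.* By assumption the polynomial $c$ on $V_\kappa\times V_\sigma$ is not of the form $u(K)v(C)$. The same is true on $V_\kappa\times V_{t\sigma}$, since $c(K,C^{\oplus t})=\pm c(K,C)^t$. So the zero set of $c$ in $V_\kappa\times V_{t\sigma}$ has a component $Z$ dominating both factors.

Let $F\subset V_{t\beta}$ be the linear space of block upper triangular representations with quotient block of dimension $t\sigma$. As $t(\beta-\sigma)\hookrightarrow t\beta$, the action map $G_{t\beta}\times F\to V_{t\beta}$ is dominant. It is therefore smooth on $G_{t\beta}\times F^\circ$ for some dense open $F^\circ\subset F$. The preimage $Z'$ of $Z$ in $U\times F^\circ$ is a nonempty divisor.

At a point of $Z'$, the space $\operatorname{Ext}^1(K,B)$ surjects onto $\operatorname{Ext}^1(K,C)\neq0$. So $N_t$ contains the image of the divisor $G_{t\beta}\times Z'$ under a smooth map, and has codimension at most one. This is a contradiction. ∎

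Let $V_\alpha^{\mathrm{gen}}$ be the dense open set of those $A$ for which every subrepresentation has dimension vector $\kappa\hookrightarrow\alpha$.

**Proposition 3.5.** *Let $(\alpha,\beta)$ be orthogonal, with $\alpha$ being $\beta$-stable. Let $A\in V_\alpha^{\mathrm{gen}}$ and $B\in V_\beta^{ss}$. Let $K\subset A$ have dimension $\kappa=\alpha-\gamma$, and let $C$ be a quotient of $B$ of dimension $\sigma=\beta-\gamma$, where $\gamma\neq0$. Then $\langle\kappa,\sigma\rangle\geq0$. If equality holds, then $\gamma\hookrightarrow\beta$ and $\operatorname{Ext}^1(K,C)=0$.*

*Proof.* The inequality is Lemma 2.6. Assume that equality holds. By the same lemma there are $A_0\in V_\alpha$ and $C_0\in V_\sigma$ with $\operatorname{Ext}^1(A_0,C_0)=0$. Choose $K_0\subset A_0$ of dimension $\kappa$. Then $\operatorname{Ext}^1(K_0,C_0)=0$, hence $\operatorname{Hom}(K_0,C_0)=0$, and hence $\operatorname{Ext}^1(A_0/K_0,C_0)=0$. So $\operatorname{ext}(\gamma,\sigma)=0$, that is, $\gamma\hookrightarrow\beta$.

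By Lemma 3.4, the polynomial $c$ on $V_\kappa\times V_\sigma$ is a product $u\otimes v$. By Theorem 2.4, the spaces $R(\kappa,\sigma)_t$ and $R^\vee(\kappa,\sigma)_t$ are spanned by $u^t$ and $v^t$. Lemma 2.6, applied to subrepresentations of $K$ and quotients of $C$, shows that $K$ is $\sigma$-semistable and $C$ is $\kappa$-semistable. Therefore $c(K,C)=u(K)v(C)\neq0$. ∎

### 3.4. Proof of Theorem C

**Theorem 3.6.** *Let $(\alpha,\beta)$ be orthogonal, with $\alpha$ being $\beta$-stable. For general $A$ the scheme $\Theta_A$ has rational singularities. If $(\alpha,\beta)$ is a stable pair, then for general $A$ the stable points are dense in $\Theta_A$.*

*Proof.* Let $T=V_\alpha^{\mathrm{gen}}\times V_\beta^{ss}$. For $(A,B)\in T$ and $0\neq\varphi\in\operatorname{Hom}(A,B)$, Proposition 3.5 shows that $(\ker\varphi,\operatorname{coker}\varphi)$ is admissible. By Proposition 3.3 and Lemma 3.1(1), the projectivisation $W$ of $H(\alpha,\beta)$ over $T$ has pure dimension $\dim T-1$ and rational singularities. By Lemma 3.2(2), the divisor $\Theta=\{c=0\}\subset T$ has rational singularities.

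The same then holds for the general fibre $\Theta_A$ of $\Theta\to V_\alpha^{\mathrm{gen}}$. Indeed, a resolution of $\Theta$ restricts to a resolution of the general fibre, and the derived direct image of its structure sheaf commutes with this restriction.

By Lemma 3.1(2), each component of $W$ comes from a stratum $H_\gamma$ with $\langle\kappa,\sigma\rangle=0$. It dominates $V_\beta$, because $\gamma\hookrightarrow\beta$ by Proposition 3.5. If $\beta$ is $\alpha$-stable, the locus in $\Theta$ where $B$ is not stable therefore has codimension at least two in $T$. For general $A$ it contains no component of $\Theta_A$. ∎

## 4. Cokernel sheaves

### 4.1. Tautological bundles

Fix $\beta$, and abbreviate $V=V_\beta$ and $G=G_\beta$. Let $\theta\colon\mathbb Z^{Q_0}\to\mathbb Z$ be linear with $\theta(\beta)=0$. Let $V^\theta$ be the set of $B$ with $\theta(B')\leq0$ for every $B'\subset B$. For $\theta=\langle\alpha,-\rangle$ this is $V_\beta^{ss}$.

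A projective representation $P$ defines a $G$-equivariant vector bundle $\mathcal P$ on $V$, with fibre $\operatorname{Hom}(P,B)^*$ at $B$. This construction is a covariant functor of $P$.

**Lemma 4.1.** *Suppose that all $\beta_i$ are positive and that $V\setminus V^\theta$ has codimension at least two. Then $P\mapsto\mathcal P|_{V^\theta}$ induces a fully faithful functor from the homotopy category of bounded complexes of projectives to $D^b([V^\theta/G])$.*

*Proof.* Put $M=\operatorname{Hom}(\mathbb C^{\beta_i},\mathbb C^{\beta_j})$. We must show that $R\Gamma(V^\theta,\mathcal O\otimes M)^G$ is concentrated in degree zero, with basis the paths from $i$ to $j$.

This holds with $V$ in place of $V^\theta$. The paths span, by the theorem that quiver invariants are generated by traces of oriented cycles [LP90], applied after adding an arrow $j\to i$. To see that they are independent, let each arrow $a$ act by a variable $x_a$ times the upper left matrix unit. Distinct paths then give distinct monomials.

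It remains to show that the unstable locus contributes no invariant local cohomology.

*The strata.* The subrepresentations of $B$ on which $\theta$ is maximal are closed under sums, so there is a largest one, $B_1$. It is characterised by two properties: $\theta\geq0$ on all quotients of $B_1$, and $\theta<0$ on all nonzero subrepresentations of $B_2=B/B_1$. In particular $\operatorname{Hom}(B_1,B_2)=0$.

The unstable locus is the union of the sets $S_\gamma=\{B:\underline{\dim}\,B_1=\gamma\}$ with $\theta(\gamma)>0$. Remove these one at a time, in an order for which $(\theta(\gamma),\sum_i\gamma_i)$ is lexicographically nonincreasing. In the open set $V'$ that remains just before $S_\gamma$ is removed, $S_\gamma$ is exactly the closed set of representations having a subrepresentation of dimension $\gamma$. That subrepresentation is unique.

Let $F\subset V$ be the space of block upper triangular representations with sub-block of dimension $\gamma$. Let $\Pi\subset G$ be the corresponding parabolic subgroup, and put $F'=F\cap V'$. The map $G\times^\Pi F'\to V'$ is proper and injective. It is unramified because $\operatorname{Hom}(B_1,B_2)=0$. It is therefore a closed embedding with image $S_\gamma$.

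By the characterisation of $B_1$, the set $F'$ is a vector bundle over an open subset $F_0'\subset V_\gamma\times V_{\beta-\gamma}$. The normal bundle $\mathcal N$ of $S_\gamma$ has rank $r\geq2$, and its restriction to $F'$ is a quotient of the trivial bundle with fibre $V/F$.

*The weights.* The only nonzero local cohomology sheaf of $\mathcal O\otimes M$ along $S_\gamma$ is filtered by the bundles
$$\mathcal E_n=\operatorname{Sym}^n\mathcal N\otimes\det\mathcal N\otimes M,\qquad n\geq0.$$
Let $\mathbb C^*$ act with weight one on $B_1$ and weight zero on $B_2$. It acts trivially on $F_0'$, and with nonpositive weights on the functions along the fibres of $F'\to F_0'$. Its weight on $V/F$ is $-1$, and its weights on $M$ are at most $1$. Hence all its weights on $H^*(F',\mathcal E_n)$ are at most $1-r-n<0$.

Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $\Pi$. The weight on $\mathfrak u^*$ is $-1$, so the weights remain negative after taking $\mathfrak u$-cohomology. There are then no invariants for the Levi subgroup, and
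$$H^*(S_\gamma,\mathcal E_n)^G=H^*([F'/\Pi],\mathcal E_n)=0.$$
So removing $S_\gamma$ does not change the invariant cohomology of $\mathcal O\otimes M$. ∎

### 4.2. Reconstruction

Let $P_0,P_1$ be projective, and put
$$\theta(B)=\dim\operatorname{Hom}(P_0,B)-\dim\operatorname{Hom}(P_1,B).$$
Assume that $\theta(\beta)=0$. For $p\colon P_1\to P_0$ set
$$c(p,B)=\det\operatorname{Hom}(p,B),\qquad \mathcal M_p=\operatorname{coker}(\mathcal P_1\to\mathcal P_0)|_{V^\theta}.$$

**Proposition 4.2.** *Let $p,p'\colon P_1\to P_0$ be such that $c(p,-)$ and $c(p',-)$ are nonzero polynomials on $V_\beta$. If $\mathcal M_p\cong\mathcal M_{p'}$ equivariantly, then $c(p,-)$ and $c(p',-)$ are proportional on $V_{t\beta}$ for every $t\geq1$.*

*Proof.* We use induction on the number of vertices. If some $\beta_i$ is zero, we pass to the full subquiver on the support of $\beta$. So assume that all $\beta_i$ are positive.

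Suppose first that $V\setminus V^\theta$ contains no divisor. The two complexes $\mathcal P_1\to\mathcal P_0$ resolve $\mathcal M_p$ and $\mathcal M_{p'}$. By Lemma 4.1, the complexes $p$ and $p'$ are homotopy equivalent. Their cokernel sheaves on $V_{t\beta}$ are thus isomorphic, and so have the same Fitting ideal. The two determinants therefore differ by a unit, which is a constant.

Now suppose that $V\setminus V^\theta$ contains a prime divisor $Z=\{f=0\}$. Then $f$ is a semi-invariant. Write $s=c(p,-)=f^ms_0$, with $m\geq1$ and $f\nmid s_0$.

*The divisor is defined by an exceptional representation.* The weight space containing $f$ is one-dimensional. Indeed, an element $f'$ of it that is not proportional to $f$ would not be divisible by $f$. Then $(f')^ms_0$ would be a semi-invariant of weight $\theta$ not vanishing on $Z$, which is impossible.

By Theorem 2.3, we have $f=c(E,-)$ for some $E$, up to a scalar. As $f$ is irreducible, we may replace $E$ by one of its $\beta$-stable Jordan–Hölder factors. By Theorem 2.4 the moduli space $X(\underline{\dim}\,E,\beta)$ is a point. So the stable representation $E$ has an open orbit, and $\operatorname{Ext}^1(E,E)=0$.

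*Passing to $E^\perp$.* Let $\Phi\colon\operatorname{rep}Q'\to E^\perp$ be the equivalence of Theorem 2.2. It preserves the nondegenerate Euler form, so it is injective on dimension vectors. Let $\beta'$ correspond to $\beta$.

Being exact, $\Phi$ is the tensor product with a bimodule that is projective over $\mathbb CQ'$. It therefore defines equivariant morphisms $V_{t\beta'}\to V_{t\beta}$. Its left adjoint sends $p,p'$ to maps $\bar p,\bar p'$ between projective representations of $Q'$. The determinants and cokernels of $\bar p,\bar p'$ are the pullbacks of those of $p,p'$. Let $\theta'$ be their weight. Since $\Phi$ is an equivalence, the morphism
$$G_\beta\times^{G_{\beta'}}V_{\beta'}\longrightarrow V_\beta\setminus Z$$
is bijective, and so is an isomorphism by Zariski's main theorem.

We claim that $\Phi$ maps $V_{\beta'}^{\theta'}$ into $V^\theta$. By the above isomorphism, a semi-invariant of weight $t\theta'$, with $t>0$, extends to a semi-invariant $g$ of weight $t\theta$ on $V\setminus Z$. Suppose that $g$ had a pole of order $n>0$ along $Z$. Then $s^ng^m$ would be a polynomial semi-invariant not vanishing on $Z$, of weight a positive multiple of $\theta$. This is impossible, so $g$ is a polynomial, and the claim follows.

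Thus $\mathcal M_{\bar p}\cong\mathcal M_{\bar p'}$. By induction, $c(p,-)$ and $c(p',-)$ are proportional on $\Phi(V_{t\beta'})$. They have the same weight, so they are proportional on its $G_{t\beta}$-sweep. This sweep is the nonempty open set of points of $V_{t\beta}$ lying in $E^\perp$. ∎

**4.2.1.** Let $(\alpha,\beta)$ be orthogonal, and let $p$ be the standard projective resolution of $A\in V_\alpha$. Its terms depend only on $\alpha$, and $\operatorname{Hom}(p,B)=d_{A,B}$. We write $\mathcal M_A=\mathcal M_p$. This is a sheaf on $\Theta_A$ with fibre $\operatorname{Hom}(A,B)^*$ at $B$.

**Corollary 4.3.** *If $c(A,-)$ and $c(A',-)$ are nonzero and $\mathcal M_A\cong\mathcal M_{A'}$ equivariantly, then $A$ and $A'$ define the same point of $X$.*

*Proof.* By Proposition 4.2, the evaluations at $A$ and at $A'$ are proportional on every $R(\alpha,\beta)_t$. ∎

## 5. The fibres of the theta map

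### 5.1. Stable pairs

If $\alpha\circ\beta=1$, then $X$ and $Y$ are points by Theorem 2.4. In §5.1 and §5.2 we assume that $(\alpha,\beta)$ is a stable pair with $\alpha\circ\beta\geq2$. Set
$$D_A=\Theta_A/\!\!/G_\beta\subset Y.$$

**Theorem 5.1.** *For general $A$, the scheme $D_A$ has rational singularities. Each component of the fibre of $\vartheta$ over $\vartheta(A)$ is birational to a subvariety of $\operatorname{Pic}^0(\widehat D_A)$, where $\widehat D_A$ is a resolution of $D_A$. If $\dim Y\neq2$, this abelian variety is zero. If $\dim Y=2$, then $D_A$ is a smooth connected curve.*

*Proof.* The first claim follows from Theorem 3.6 and Boutot's theorem that reductive quotients preserve rational singularities [Bo87].

*The dimension of the Picard variety.* The ring $R^\vee=R^\vee(\alpha,\beta)$ is the ring of invariants in $\mathbb C[V_\beta]$ for the kernel of the character $\langle\alpha,-\rangle$. This kernel is reductive, so $R^\vee$ is Cohen–Macaulay [HR74]. Hence $S=R^\vee/(c(A,-))$ is Cohen–Macaulay of dimension $\dim Y$, and $D_A=\operatorname{Proj}S$. With $\mathfrak m$ the irrelevant ideal, we have
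$$H^1(\widehat D_A,\mathcal O)=H^1(D_A,\mathcal O)=H^2_{\mathfrak m}(S)_0.$$
This vanishes unless $\dim Y=2$. If $\dim Y=2$, then $H^1_{\mathfrak m}(S)=0$, so the normal curve $D_A$ is connected.

*The map to the Picard variety.* Write $\Theta=\Theta_A$, $D=D_A$ and $\widehat D=\widehat D_A$. Take a component of the general fibre, and in it a smooth dense open subset $L_0$ consisting of stable points with nonzero theta function. Let $L\subset V_\alpha$ be the preimage of $L_0$. It is smooth and irreducible, and $\Theta_{A'}=\Theta$ for all $A'\in L$.

The sheaves $\mathcal M_{A'}$ form a family $\mathcal M$ on $L\times\Theta$. A determinant is singular wherever its matrix has corank at least two, so $\mathcal M$ is a line bundle on $L\times\Theta^{\mathrm{sm}}$.

Let $\Theta_0\subset\Theta^{\mathrm{sm}}$ be the set of stable points. It is dense by Theorem 3.6, and is a $G_\beta/\mathbb C^*$-torsor over a smooth dense open subset $D_0\subset D$. We may choose $\widehat D$ to be projective and to contain $D_0$. Since $\Theta$ is normal, the invariant rational map $q\colon\Theta\dashrightarrow\widehat D$ is defined on an invariant open set $\Theta_1$, with $\Theta_0\subset\Theta_1\subset\Theta^{\mathrm{sm}}$, whose complement has codimension at least two in $\Theta$.

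The scalars act trivially on the line bundle $\mathcal M\otimes\mathcal M_A^{-1}$ over $L\times\Theta_0$, so it descends to $L\times D_0$. Extend it to a line bundle $\mathcal L$ on the smooth scheme $L\times\widehat D$. On $L\times\Theta_1$ we then have an equivariant isomorphism
$$\mathcal M\otimes\mathcal M_A^{-1}\cong q^*\mathcal L\otimes\mathcal O(L\times Z)\tag{1}$$
for an invariant divisor $Z$ supported on $\Theta_1\setminus\Theta_0$.

The bundle $\mathcal L$ defines a morphism $u$ from $L$ to a translate of $\operatorname{Pic}^0(\widehat D)$. A morphism from a connected linear algebraic group to an abelian variety is constant. So $u$ is $G_\alpha$-invariant and descends to $L_0$.

*Injectivity.* Suppose that $u(A')=u(A'')$. By (1), the sheaves $\mathcal M_{A'}$ and $\mathcal M_{A''}$ are equivariantly isomorphic over $\Theta_1$. Each has a locally free resolution of length one on $V_\beta^{ss}$, and so is maximal Cohen–Macaulay on $\Theta$. The isomorphism therefore extends over $\Theta$. By Corollary 4.3, $A'$ and $A''$ define the same point of $X$.

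Thus $u$ is injective on $L_0$, and hence birational onto its image. ∎

This proves parts (1) and (2) of Theorem A.

### 5.2. Surfaces

**Proposition 5.2.** *Suppose that $\dim Y=2$, that every point of $V_\beta^{ss}$ is stable, and that the unstable locus has codimension at least two. Then $\vartheta$ dominates $|D_A|$, and the components of its general fibre are birational to $\operatorname{Jac}(D_A)$.*

*Proof.* If $\beta_i=0$, then the indecomposable projective at $i$ is $\beta$-semistable. Any $\beta$-stable $A$ with $A_i\neq0$ is then one of its finitely many Jordan–Hölder factors. As $\dim X>0$, it follows that $\alpha_i=0$. So we may restrict to the support of $\beta$ and apply Lemma 4.1.

Since $\langle\beta,\beta\rangle=-1$, the vector $\beta$ is indivisible. After twisting by a character, the bundles $\mathcal P$ descend to the smooth projective surface $Y$, and $\mathcal M_A$ descends to a line bundle on the smooth curve $D=D_A$. Lemma 4.1 identifies $\operatorname{Ext}^1(A,A)$ with $\operatorname{Ext}^1_Y(\mathcal M_A,\mathcal M_A)$. The local-to-global spectral sequence gives
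$$0\to H^1(D,\mathcal O_D)\to\operatorname{Ext}^1(A,A)\to H^0(D,\mathcal O_D(D))\to0.$$
We have $H^1(Y,\mathcal O_Y)=0$, since $R^\vee$ is Cohen–Macaulay of dimension three. Therefore
$$\dim X=g(D)+\dim|D|.$$
The image of $\vartheta$ has dimension at most $\dim|D|$. By Theorem 5.1, its general fibre has dimension at most $g(D)$. Both bounds must be attained. ∎

### 5.3. Arbitrary pairs

We define the *stable factors* of an orthogonal pair recursively, using Theorem 2.5.

- A pair in which one vector is zero has no stable factors. A stable pair is its own stable factor.
- Otherwise, if $\alpha$ is not $\beta$-stable, write $\alpha=\sum m_i\alpha_i$ and take the stable factors of the pairs $(\alpha_i,\beta)$.
- Otherwise, write $\beta=\sum n_j\beta_j$ for the $\alpha$-stable decomposition and take the stable factors of the pairs $(\alpha,\beta_j)$.

The total dimension decreases at each step, so the process ends.

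**Theorem 5.3.** *Each component of the general fibre of $\vartheta$ is birational to a product of components of general fibres of the theta maps of stable factors of $(\alpha,\beta)$.*

*Proof.* If one vector is zero, then $X$ is a point. So it suffices to examine the two recursive steps.

*Decomposing $\alpha$.* Restriction to direct sums gives maps
$$R(\alpha,\beta)_t\to\bigotimes_i\operatorname{Sym}^{m_i}R(\alpha_i,\beta)_t,$$
compatible with multiplication. They are injective, since the general point of $X$ is represented by such a direct sum. By Theorem 2.5(3) they are bijective. So
$$X\cong\prod_i\operatorname{Sym}^{m_i}X(\alpha_i,\beta),$$
and $\vartheta$ is the product of the maps induced by the theta maps of the $(\alpha_i,\beta)$, followed by a Segre embedding.

If $m_i>1$, then $X(\alpha_i,\beta)$ has dimension at most one by Theorem 2.5(1), and its theta map is generically finite by Theorem 2.4. The induced map on the symmetric power is then generically finite, since a product of linear forms determines its factors up to order and scalars. So only the factors with $m_i=1$ contribute to the components of the general fibre.

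*Decomposing $\beta$.* Consider the multiplication maps
$$\bigotimes_jR(\alpha,\beta_j)_{tn_j}\to R(\alpha,\beta)_t.$$
For general $B\in V_{t\beta}$, the function $c(-,B)$ is the product of the functions attached to the Jordan–Hölder factors of $B$. By Theorem 2.5(2) it lies in the image, so the maps are surjective. Parts (2) and (3) of that theorem, applied to $t\beta$ and to each $tn_j\beta_j$, give
$$\alpha\circ(t\beta)=\prod_j\alpha\circ(tn_j\beta_j).$$
So the maps are bijective, and $X\cong\prod_jX(\alpha,\beta_j)$.

Moreover, $R(\alpha,\beta)_1$ is spanned by the products having $n_j$ factors from each $R(\alpha,\beta_j)_1$. Hence $\vartheta$ has the same general fibres as the product of the theta maps of the $(\alpha,\beta_j)$. ∎

Theorem B follows from Theorems 5.1 and 5.3.

## 6. Applications

### 6.1. Tuples of rectangular matrices

**Corollary 6.1.** *Let $Q$ be the Kronecker quiver with $m\geq3$ arrows. Let $\langle\alpha,\alpha\rangle<0$, and let $\beta\neq0$ satisfy $\langle\alpha,\beta\rangle=0$. Then $\vartheta$ is generically finite, except possibly when $m=3$ and $\langle\beta,\beta\rangle=-1$.*

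*Proof.* The vector $\beta$ is a positive multiple of $(m\alpha_1-\alpha_2,\alpha_1)$, so $\langle\beta,\beta\rangle<0$. Both vectors are Schur roots [Ka80], and so each is stable for some weight [Sc92, Ki94]. With two vertices this weight is unique up to a positive scalar. Evaluating on the simple subrepresentation at the sink, and on the simple quotient at the source, shows that these weights are $\langle-,\beta\rangle$ and $\langle\alpha,-\rangle$. By Theorem 2.1 the pair is orthogonal, and so it is a stable pair.

By Theorem A, it remains to show that $\langle\beta,\beta\rangle=-1$ forces $m=3$. Reflections and exchange of coordinates preserve the form $x^2+y^2-mxy$, and bring $\beta$ to a vector with $1\leq x\leq y\leq mx/2$. There the form is at most $(2-m)x^2$, so it can equal $-1$ only if $m=3$. ∎

For $\alpha=(n,n)$ and $\beta=(m-1,1)$ with $m\geq4$, this is the theorem of [RV17]. For $m=3$ the same pair satisfies the hypotheses of Proposition 5.2. The resulting identity is
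$$n^2+1=\binom{n-1}{2}+\left(\binom{n+2}{2}-1\right),$$
in which the two summands are the dimensions of the Jacobian of a plane curve of degree $n$ and of the space of such curves. So the exception in Theorem A(1) cannot be removed.

### 6.2. Tensor invariants

Write $S_\lambda$ for the irreducible representation of $\mathrm{SL}_n$ with highest weight $\lambda$.

**Corollary 6.2.** *Let $\lambda_1,\dots,\lambda_s$ be dominant weights, and set $R_t=(S_{t\lambda_1}\otimes\cdots\otimes S_{t\lambda_s})^{\mathrm{SL}_n}$. Suppose that $R_1\neq0$. Then each component of the general fibre of*
$$\operatorname{Proj}\bigoplus_{t\geq0}R_t\dashrightarrow\mathbb P(R_1^*)$$
*is birational to a subvariety of a product of Jacobians. In particular, this map contracts no covering family of rational curves.*

*Proof.* Take the star-shaped quiver with $s$ arms oriented towards the centre, with dimensions $1,2,\dots,n$ along each arm. By the Cauchy formula, $\bigoplus_tR_t$ is its ring of semi-invariants along the multiples of one weight; see [DW00] for three arms, the computation being the same for any $s$. Since $R_1\neq0$, Theorem 2.3 shows that this ring is $R(\alpha,\beta)$ for an orthogonal pair. Now apply Theorem B. ∎
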